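\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\DSBS}{\mathrm{DSBS}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}

\begin{document}

\title{A Short Proof of the Gray--Wyner Conjecture\\
for Doubly Symmetric Binary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1974, Gray and Wyner conjectured a formula for the rate region of
their network when the source is a doubly symmetric binary source (DSBS).
Yu proved the formula in 2022, deducing it from a convexity theorem
established in a separate paper. We give a short proof that uses only basic
properties of entropy and calculus in one variable. We write down the
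Lagrange multipliers explicitly and use the data processing inequality
to restrict the Lagrangian to a curve. Along this curve, its derivative
has the sign of a concave function with two known zeros, and this locates
the global maximum. The same curve also yields Yu's description of
the entire mutual information region of the DSBS.
\end{abstract}

\section{Introduction}

In the Gray--Wyner network \cite{GrayWyner}, an encoder observes
independent copies of a pair $(X,Y)$. It sends a common message of
rate $R_{0}$ to two decoders, and private messages of rates $R_{1}$
and $R_{2}$ to the first and the second decoder. The first decoder must
recover the $X$-sequence and the second the $Y$-sequence. Gray and Wyner
proved that the least common rate compatible with $(R_{1},R_{2})$ is
\[
R_{0}(R_{1},R_{2})=\Upsilon\bigl(H(X)-R_{1},H(Y)-R_{2}\bigr),
\]
where
\begin{equation}
\Upsilon(\alpha,\beta):=\inf_{P_{W|XY}:\,I(X;W)\ge\alpha,\;I(Y;W)\ge\beta}I(X,Y;W).
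\label{eq:Upsilon}
\end{equation}
The feasible set in \eqref{eq:Upsilon} is in general not convex, so
first-order conditions alone do not certify that a given $W$ is optimal.

The basic example is the doubly symmetric binary source $\DSBS(p)$,
a pair of uniform bits that differ with probability $p$. Let $h$ be the
binary entropy function and $h^{-1}:[0,1]\to[0,1/2]$ its inverse. Let
$R(D_{1},D_{2})$ be the rate-distortion function of this source with a
separate Hamming distortion constraint on each component. One can send a
lossy description of the pair as the common message and the two error
patterns as the private messages. Gray and Wyner predicted that no scheme
does better.

\begin{conjecture}[\cite{GrayWyner}]\label{conj:GW}
Let $p\in(0,1/2)$ and $(X,Y)\sim\DSBS(p)$. Then
$R_{0}(R_{1},R_{2})=R(h^{-1}(R_{1}),h^{-1}(R_{2}))$ for all
$R_{1},R_{2}\in[0,1]$.
\end{conjecture}

Yu \cite{YuGW} proved this conjecture. He also determined the mutual
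information region
\[
\calI:=\bigl\{\bigl(I(X;W),I(Y;W),I(X,Y;W)\bigr)\bigr\}_{P_{W|XY}}
\]
of the DSBS. This set is convex by time sharing. We write $\calI_{0}$ for
its projection onto the first two coordinates. For
$(\alpha,\beta)\in\calI_{0}$, we write $\underline{\Upsilon}(\alpha,\beta)$
and $\overline{\Upsilon}(\alpha,\beta)$ for the infimum and the supremum of
$\{\gamma:(\alpha,\beta,\gamma)\in\calI\}$.

Yu's argument introduces an auxiliary DSBS and bounds $\Upsilon$ by an
envelope of the optimal-transport divergence region of that source. The
hard step is the convexity of this envelope, which is taken from
\cite{YuConvexity}. It is proved there by showing that the minimizers of
every relevant Lagrangian form a convex set. This takes subgradient bounds
from \cite{YuBL} and a case analysis over the multipliers. The cases use
Mrs.\ Gerber's lemma \cite{WynerZiv}, the hypercontractivity region in its
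entropic form \cite{Nair}, expansions at the boundary of the domain, and a
root count modeled on work of Nair and Wang \cite{NairWang}. We know of no
other proof of Conjecture~\ref{conj:GW}. The recent papers
\cite{Pichler,Guo} settle other nonconvex extremal problems for binary pairs.

\subsection{Our Contributions}

We give a self-contained proof of Yu's formula for $\Upsilon$. It uses
neither the convexity theorem nor any of the tools just listed. These
are replaced by one identity for relative entropies and by the fact that
a composition of increasing concave functions is concave. The whole proof
is in Sections~\ref{sec:prelim} and~\ref{sec:proof1}.
Section~\ref{sec:proof2}, which is not needed for the conjecture, obtains
the full region $\calI$ by the same method. Both theorems are Yu's, and our
contribution is their proof. We do not treat the Gaussian source, which is
also studied in \cite{YuGW}.

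Several ingredients come from earlier work. The optimal auxiliary variables
are those of \cite{GrayWyner,YuGW}. Bounding a Lagrangian for each value of
$W$ and then averaging goes back to Witsenhausen and Wyner \cite{WW}. Our
multiplier for $\E[XY]$ is Yu's auxiliary measure in another form, and our
equation $\lambda u(s)=s$ is, in other variables, the stationarity equation
whose roots are counted in \cite{YuConvexity}. The function $g$ in
\eqref{eq:g} is the message function of the Ising model on a tree. Its
concavity is the classical reason why the ferromagnetic tree recursion has
at most one positive fixed point; see \cite[Ch.~12]{Georgii} and
\cite{DemboMontanari}. Our Lagrangian has the form of a Bethe free energy,
and the link between critical points of such functionals and tree
recursions is well known; see, e.g., \cite{GSVY}. What we add is the
observation that the hard case of Conjecture~\ref{conj:GW} is exactly the
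case of positive coupling and positive fields, together with a direct
argument from the concavity of $g$ to global optimality.

\subsection{Notations}

Bits take values in $\{\pm1\}$. Thus $\DSBS(p)$ is the distribution
$P_{XY}(x,y)=(1+\rho xy)/4$, where $\rho:=1-2p$. We write $\BSC(a)$ for the
binary symmetric channel that flips its input with probability $a$. We put
$a*b:=a(1-b)+b(1-a)$, so that $1-2(a*b)=(1-2a)(1-2b)$. Relative entropy is
denoted by $D(\cdot\|\cdot)$. Information is measured in bits, except in
Section~\ref{sec:prelim} and in the functional $F$ defined there, where it
is measured in nats.

\section{Main Results}

\subsection{Gray--Wyner Region for DSBS}

Given $(\alpha,\beta)\in[0,1]^{2}$, put $a:=h^{-1}(1-\alpha)$ and
$b:=h^{-1}(1-\beta)$. Partition the square into
\begin{align*}
\calD_{1} & :=\{a*b\ge p,\;a*p\ge b,\;b*p\ge a\}, & \calD_{2} & :=\{a*b<p\},\\
\calD_{3} & :=\{a*p<b\}, & \calD_{4} & :=\{b*p<a\},
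\end{align*}
and set
\[
\Upsilon^{*}(\alpha,\beta):=\begin{cases}
1-(1-p)h\bigl(\frac{a+b-p}{2(1-p)}\bigr)-ph\bigl(\frac{a-b+p}{2p}\bigr)
 & \text{on }\calD_{1},\\
1+h(p)-h(a)-h(b) & \text{on }\calD_{2},\\
\alpha & \text{on }\calD_{3},\\
\beta & \text{on }\calD_{4}.
\end{cases}
\]

\begin{thm}[{Yu \cite[Theorem 1]{YuGW}}]\label{thm:GW}
Let $p\in(0,1/2)$ and $(X,Y)\sim\DSBS(p)$. Then $\Upsilon=\Upsilon^{*}$
on $[0,1]^{2}$.
\end{thm}

The expression $\Upsilon^{*}(\alpha,\beta)$ is the known formula for
$R(a,b)$ \cite{GrayWyner,Nayak}, so Theorem~\ref{thm:GW} is
Conjecture~\ref{conj:GW} in explicit form.

The only difficult part is the lower bound when the three inequalities
defining $\calD_{1}$ are strict. In that case the conjectured optimizer
splits $P_{XY}$ into a distribution proportional to $e^{Jxy+sx+ty}$ and its
mirror image, and the three inequalities say precisely that $J,s,t>0$. We
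show that every such distribution maximizes a suitable Lagrangian.

\subsection{Mutual Information Region for DSBS}

By symmetry, it is enough to describe $\calI$ for $\beta\le\alpha$. Put
$\ell(\alpha):=\alpha-\alpha h(p/\alpha)$ for $\alpha>2p$ and
$\ell(\alpha):=0$ for $\alpha\le2p$. (In \cite{YuGW} the first expression
is written for all $\alpha$; it has to be read as $0$ when $\alpha\le2p$.)

\begin{thm}[{Yu \cite[Theorem 2]{YuGW}}]\label{thm:MI}
Let $p\in(0,1/2)$, $(X,Y)\sim\DSBS(p)$, and $0\le\beta\le\alpha\le1$.
\begin{enumerate}
\item $(\alpha,\beta)\in\calI_{0}$ if and only if $\beta\ge\ell(\alpha)$.
\item If $\beta\ge\ell(\alpha)$, then
$\overline{\Upsilon}(\alpha,\beta)=h(p)+\beta$ and
\[
\underline{\Upsilon}(\alpha,\beta)=\begin{cases}
\Upsilon^{*}(\alpha,\beta), & \beta\ge(1-h(p))\alpha,\\
h(p)+\beta-(1-\alpha)h\bigl(\frac{p-\alpha h^{-1}(1-\beta/\alpha)}{1-\alpha}\bigr),
 & \beta<(1-h(p))\alpha.
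\end{cases}
\]
\end{enumerate}
\end{thm}

\section{Preliminaries on the Lagrangian}\label{sec:prelim}

Fix $J>0$. For $s,t\in\mathbb{R}$, let $G_{s,t}$ be the distribution on
$\{\pm1\}^{2}$ proportional to $e^{Jxy+sx+ty}$. Summing over $y$ gives
$2e^{sx}\cosh(t+Jx)$, and similarly for $x$. So the two marginals of
$G_{s,t}$ are proportional to $e^{(s+g(t))x}$ and $e^{(t+g(s))y}$, where
\begin{equation}
g(t):=\frac{1}{2}\ln\frac{\cosh(t+J)}{\cosh(t-J)},\qquad
g'(t)=\frac{\sinh2J}{\cosh2J+\cosh2t}.
\label{eq:g}
\end{equation}
We read off that $g$ is odd, that $0<g'<1$, that $g(t)\to J$ as
$t\to\infty$, and that $g$ is concave on $[0,\infty)$.

For multipliers $\lambda\in\mathbb{R}$ and $\mu<1$, and a distribution $Q$
on $\{\pm1\}^{2}$, define
\[
F(Q):=H(Q)-\lambda H(Q_{X})-\mu H(Q_{Y})+J\,\E_{Q}[XY].
\]
This functional is continuous and is unchanged by the flip
$(x,y)\mapsto(-x,-y)$. The first lemma reduces its maximization to a curve.
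Put
\[
\kappa:=\frac{\mu}{1-\mu}>-1,\qquad
G^{(s)}:=G_{s,\kappa g(s)},\qquad
u(s):=s+g(\kappa g(s)),\qquad
f(s):=F(G^{(s)}).
\]

\begin{lem}\label{lem:curve}
We have $\max_{Q}F(Q)=\sup_{s\ge0}f(s)$. Moreover, $f'(s)$ has the same
sign as $\lambda u(s)-s$.
\end{lem}

\begin{IEEEproof}
Write $G=G^{(s)}$. Its marginals are proportional to $e^{u(s)x}$ and
$e^{(1+\kappa)g(s)y}$, and in particular $\E_{G}X=\tanh u(s)$. Apply the
identity
\[
H(Q)-H(G)=-D(Q\|G)-\sum(Q-G)\ln G
\]
to the joint distributions and to both pairs of marginals. In $F(Q)-F(G)$,
the terms in $\E[XY]$ cancel. So do the terms in $\E Y$, because
$\mu(1+\kappa)=\kappa$. What remains is
\begin{equation}
\begin{split}
F(Q)-f(s) & =\bigl(\lambda u(s)-s\bigr)\bigl(\E_{Q}X-\tanh u(s)\bigr)\\
 & \qquad-D(Q\|G)+\lambda D(Q_{X}\|G_{X})+\mu D(Q_{Y}\|G_{Y}).
\end{split}
\label{eq:identity}
\end{equation}

Since $g$ is bounded, $u$ maps $\mathbb{R}$ onto $\mathbb{R}$. Given $Q$ of
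full support, we can therefore choose $s$ with $\tanh u(s)=\E_{Q}X$, that
is, with $G_{X}=Q_{X}$. Then \eqref{eq:identity} and data processing give
\[
F(Q)-f(s)=\mu D(Q_{Y}\|G_{Y})-D(Q\|G)\le0.
\]
As $F$ is continuous and $f$ is even, the first claim follows.

Now take $Q=G^{(s+\epsilon)}$ in \eqref{eq:identity}. Each relative entropy
is a smooth nonnegative function of $\epsilon$ that vanishes at $0$, so it
is $O(\epsilon^{2})$. Hence
\[
f'(s)=\bigl(\lambda u(s)-s\bigr)\frac{u'(s)}{\cosh^{2}u(s)}.
\]
Finally, $u'(s)=1+\kappa g'(\kappa g(s))g'(s)>0$, since $\kappa>-1$ and
$0<g'<1$.
\end{IEEEproof}

\begin{lem}\label{lem:max}
Let $J,s_{0},t_{0}>0$. Then $G_{s_{0},t_{0}}$ maximizes $F$ for the
multipliers
\[
\lambda=\frac{s_{0}}{s_{0}+g(t_{0})}\in(0,1),\qquad
\mu=\frac{t_{0}}{t_{0}+g(s_{0})}\in(0,1).
\]
\end{lem}

\begin{IEEEproof}
Here $\kappa=t_{0}/g(s_{0})>0$, so $G^{(s_{0})}=G_{s_{0},t_{0}}$. On
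$[0,\infty)$, the function $g(\kappa g(s))$ is a composition of nonnegative
increasing concave functions. Therefore $\lambda u(s)-s$ is concave there.
It vanishes at $0$ and at $s_{0}$, so it is nonnegative on $[0,s_{0}]$ and
nonpositive on $[s_{0},\infty)$. By Lemma~\ref{lem:curve},
$\max_{Q}F(Q)=f(s_{0})$.
\end{IEEEproof}

Maximizers of $F$ give lower bounds by averaging. For every auxiliary
variable $W$, the mean of $F(P_{XY|W=w})$ over $w\sim P_{W}$ equals
\[
F(P_{XY})-I(X,Y;W)+\lambda I(X;W)+\mu I(Y;W).
\]
Consequently, if $P_{XY|W^{*}=w}$ maximizes $F$ for every value $w$ of
some variable $W^{*}$, then every $W$ satisfies
\begin{equation}
I(X,Y;W)-I(X,Y;W^{*})\ge
\lambda\bigl(I(X;W)-I(X;W^{*})\bigr)+\mu\bigl(I(Y;W)-I(Y;W^{*})\bigr).
\label{eq:average}
\end{equation}
This inequality is homogeneous, so it also holds in bits.

\section{Proof of Theorem \ref{thm:GW}}\label{sec:proof1}

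Put $m:=1-2a$ and $n:=1-2b$, both in $[0,1]$. The sets $\calD_{2}$,
$\calD_{3}$, $\calD_{4}$ are given by $\rho<mn$, $n<\rho m$, $m<\rho n$
respectively, and $\calD_{1}$ is given by
\begin{equation}
\rho\ge mn,\qquad m\ge\rho n,\qquad n\ge\rho m.
\label{eq:D1}
\end{equation}
The chain rule gives two bounds for every $W$ that is feasible in
\eqref{eq:Upsilon}:
\begin{align}
I(X,Y;W) & =I(X;W)+I(Y;W|X)\ge\alpha,\label{eq:easy1}\\
I(X,Y;W) & =I(X;W)+I(Y;W)-I(X;Y)+I(X;Y|W)\nonumber \\
 & \ge1+h(p)-h(a)-h(b).\label{eq:easy2}
\end{align}

\subsection{The Regions $\calD_{2}$, $\calD_{3}$, and $\calD_{4}$}

On $\calD_{2}$, realize the source as a Markov chain $X\to U\to V\to Y$
through $\BSC(a)$, $\BSC(c)$, and $\BSC(b)$, where $1-2c=\rho/(mn)$. Then
$W=(U,V)$ has $I(X;W)=\alpha$, $I(Y;W)=\beta$, and $I(X;Y|W)=0$, so it
attains \eqref{eq:easy2}.

On $\calD_{3}$, let $W$ be the output of $\BSC(a)$ with input $X$. Then
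$I(X;W)=\alpha$, $I(Y;W)=1-h(a*p)>\beta$, and $I(Y;W|X)=0$, so $W$ attains
\eqref{eq:easy1}. The region $\calD_{4}$ is symmetric.

\subsection{The Region $\calD_{1}$}

Let $Q^{*}(x,y):=(1+mx+ny+\rho xy)/4$, and denote its four values by
$q_{++},q_{+-},q_{-+},q_{--}$. Clearly $q_{++}>0$, and
\begin{equation}
\begin{aligned}
4q_{--} & =(1-m)(1-n)+(\rho-mn),\\
4q_{+-} & =(1-n)(1-\rho)+(m-\rho n),\\
4q_{-+} & =(1-m)(1-\rho)+(n-\rho m).
\end{aligned}
\label{eq:positive}
\end{equation}
By \eqref{eq:D1}, $Q^{*}$ is a probability distribution. Let $W^{*}$ be
uniform on $\{\pm1\}$, and let $P_{XY|W^{*}}(x,y|w):=Q^{*}(wx,wy)$. Then
$(X,Y)\sim\DSBS(p)$, $I(X;W^{*})=\alpha$, and $I(Y;W^{*})=\beta$. We have
$Q^{*}(X\ne Y)=p$, $q_{--}=(a+b-p)/2$, and $q_{-+}=(a-b+p)/2$. Computing
$H(Q^{*})$ by conditioning on whether $X=Y$, we obtain
\[
I(X,Y;W^{*})=1+h(p)-H(Q^{*})=\Upsilon^{*}(\alpha,\beta).
\]
It remains to show that $W^{*}$ is optimal.

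Suppose first that one of the inequalities in \eqref{eq:D1} is an equality.
If $\rho=mn$, then $4Q^{*}=(1+mx)(1+ny)$, so $I(X;Y|W^{*})=0$ and $W^{*}$
attains \eqref{eq:easy2}. If $n=\rho m$, then $4Q^{*}=(1+mx)(1+\rho xy)$,
so $I(Y;W^{*}|X)=0$ and $W^{*}$ attains \eqref{eq:easy1}. The case
$m=\rho n$ is symmetric.

Suppose now that all three inequalities are strict. By \eqref{eq:positive},
$Q^{*}$ has full support. Expanding $\ln Q^{*}$ in the basis $1,x,y,xy$
shows that $Q^{*}$ is proportional to $e^{Jxy+s_{0}x+t_{0}y}$, where
\begin{align*}
e^{4J} & =\frac{q_{++}q_{--}}{q_{+-}q_{-+}}=1+\frac{\rho-mn}{4q_{+-}q_{-+}},\\
e^{4s_{0}} & =\frac{q_{++}q_{+-}}{q_{-+}q_{--}}=1+\frac{m-\rho n}{4q_{-+}q_{--}},\\
e^{4t_{0}} & =\frac{q_{++}q_{-+}}{q_{+-}q_{--}}=1+\frac{n-\rho m}{4q_{+-}q_{--}}.
\end{align*}
Thus $J,s_{0},t_{0}>0$. By Lemma~\ref{lem:max}, there are
$\lambda,\mu\in(0,1)$ for which $Q^{*}$, and hence also its flip, maximizes
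$F$. So \eqref{eq:average} applies, and its right side is nonnegative
whenever $I(X;W)\ge\alpha$ and $I(Y;W)\ge\beta$. Therefore $W^{*}$ is
optimal, and Theorem~\ref{thm:GW} is proved.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:MI}}\label{sec:proof2}

\subsection{Proof of Statement 2}

\emph{Lower envelope for $\beta\ge(1-h(p))\alpha$.} By
Theorem~\ref{thm:GW}, we only need to show that
$(\alpha,\beta,\Upsilon^{*}(\alpha,\beta))\in\calI$. On
$\calD_{1}\cup\calD_{2}$ this was done in Section~\ref{sec:proof1}, and
$\calD_{4}$ does not meet $\{\beta\le\alpha\}$. On $\calD_{3}$, sending $X$
through $\BSC(a)$ gives the point $(\alpha,1-h(a*p),\alpha)$. Erasing $X$
with probability $1-\alpha$ gives the point $(\alpha,(1-h(p))\alpha,\alpha)$.
The segment between these points contains $(\alpha,\beta,\alpha)$.

\emph{Lower envelope for $\ell(\alpha)\le\beta<(1-h(p))\alpha$.} Here
$0<\alpha<1$. Put
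\[
c:=h^{-1}(1-\beta/\alpha),\qquad d:=\frac{p-\alpha c}{1-\alpha}.
\]
The bounds on $\beta$ give $\alpha c\le p<c$, so $0\le d<p<c\le1/2$. Let
$W^{*}$ take the values $0,1,-1$ with probabilities
$1-\alpha,\alpha/2,\alpha/2$. Given $W^{*}=0$, let $(X,Y)\sim\DSBS(d)$.
Given $W^{*}=\pm1$, let $X=W^{*}$ and let $Y$ be the output of $\BSC(c)$
with input $X$. Then $(X,Y)\sim\DSBS(p)$, $I(X;W^{*})=\alpha$,
$I(Y;W^{*})=\beta$, and
\begin{equation}
I(X,Y;W^{*})=h(p)+\beta-(1-\alpha)h(d).
\label{eq:ternary}
\end{equation}

To show that $W^{*}$ is optimal, assume first that $\beta>\ell(\alpha)$,
so that $0<d<c<1/2$. Define $J>0$ and $\mu<0$ by
\[
\tanh J=1-2d,\qquad\tanh\frac{J}{1-\mu}=1-2c.
\]
Then $G^{(0)}=P_{XY|W^{*}=0}$. Since $g(s)\to J$ and $1+\kappa=1/(1-\mu)$,
we also have $G^{(s)}\to P_{XY|W^{*}=1}$ as $s\to\infty$. The entropy of $X$
differs under these two distributions, so we can choose $\lambda$ to make
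$f(0)=f(\infty)$.

This time $\kappa\in(-1,0)$, so $u(s)=s-g(|\kappa|g(s))$ is \emph{convex}
on $[0,\infty)$. It is also increasing, with $u(0)=0$. Hence
$\lambda-s/u(s)$ is nondecreasing for $s>0$. By Lemma~\ref{lem:curve}, $f'$
can change sign only from negative to positive, and so
$\max_{Q}F(Q)=f(0)=f(\infty)$. Thus $P_{XY|W^{*}=w}$ maximizes $F$ for all
three values of $w$. By \eqref{eq:average},
$\underline{\Upsilon}(\alpha,\beta)$ equals \eqref{eq:ternary}.

The function $\underline{\Upsilon}(\alpha,\cdot)$ is convex, so its value at
$\ell(\alpha)$ is at least its limit from the right. As \eqref{eq:ternary}
is continuous in $\beta$, the variable $W^{*}$ is optimal for
$\beta=\ell(\alpha)$ too.

\emph{Upper envelope.} Every $W$ satisfies
$I(X,Y;W)\le I(Y;W)+H(X|Y)$, so $\overline{\Upsilon}\le h(p)+\beta$. By
convexity of $\calI$, it suffices to attain this bound at $\beta=\alpha$ and
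at $\beta=\ell(\alpha)$. For $\beta=\alpha$, let $W$ consist of the product
$XY$ and the output of $\BSC(a)$ with input $X$. For $\beta=\ell(\alpha)$
and $2p\le\alpha<1$, use \eqref{eq:ternary}, in which $d=0$. For
$\beta=\ell(\alpha)$ and $\alpha=1$, take $W=X$. For $\beta=\ell(\alpha)$
and $\alpha<2p$, time-share between the points $(0,0,h(p))$ and
$(2p,0,h(p))$ just obtained.

\subsection{Proof of Statement 1}

The constructions above cover all $\beta\in[\ell(\alpha),\alpha]$. Suppose
that $(\alpha,\beta_{0})\in\calI_{0}$ for some $\beta_{0}<\ell(\alpha)$.
Then $\alpha>2p$. Also $\alpha<1$, since $H(X|W)=0$ forces
$I(Y;W)\ge I(X;Y)=\ell(1)$. The gap
$\overline{\Upsilon}(\alpha,\cdot)-\underline{\Upsilon}(\alpha,\cdot)$ is
concave and nonnegative on $[\beta_{0},\alpha]$. By Statement 2 it vanishes
at the interior point $\ell(\alpha)$, so it vanishes identically. But just
to the right of $\ell(\alpha)$ it equals $(1-\alpha)h(d)>0$, a
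contradiction.\hfill$\blacksquare$

\end{document}
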